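\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\Kop}{\mathsf{K}}

\begin{document}
\title{Exact mass ratio and universal bounds for dark-soliton-like excitations of attractive one-dimensional Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dimer hole in the attractive spin-$\frac12$ Fermi gas behaves much like a dark soliton, and the ratio $m_I/m_P$ of its inertial and physical masses sets its oscillation frequency in a trap. In the crossover from weak to strong attraction this ratio has been known only numerically, for a hole at rest. Here an exact expression is derived from the Bethe-ansatz integral equations of the Yang-Gaudin model. It is used to prove that $1-1/\pi<m_I/m_P<1$ at every coupling and velocity. In Landau's quasiparticle dynamics the hole therefore oscillates faster than a free atom at every amplitude. At rest the lower bound improves to $\pi/(\pi+1)\approx0.759$, within $3\%$ of the numerical minimum, and the ratio obeys an exact sum rule. The masses are obtained to third order in weak attraction, which proves that the inertial mass is not a monotonic function of the coupling. For fermions with $\kappa$ components the ratio remains below unity, but its minimum tends to zero at least as fast as $1/\ln\kappa$.
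\end{abstract}

\section{\label{intro}Introduction}
A dark soliton in a trapped superfluid moves like a particle with two different masses. The inertial mass $m_I$ measures its resistance to acceleration, and the physical mass $m_P$ measures the buoyancy exerted by the surrounding gas. Small oscillations in a harmonic trap of frequency $\omega_\mathrm{trap}$ have the frequency \cite{Konotop,Scott}
\begin{equation}\label{freq}
\Omega=\omega_\mathrm{trap}\sqrt{m_P/m_I}.
\end{equation}
In a weakly repulsive condensate $m_I/m_P=2$ \cite{Busch}. For the strongly correlated one-dimensional Bose gas, Astrakharchik and Pitaevskii \cite{AP} applied the same description to Lieb's type-II branch, which consists of yrast states (states of lowest energy at given momentum). They found that the ratio falls from 2 to 1 as the repulsion grows.

The fermionic problem was treated by Shamailov and Brand \cite{SB}. They identified the yrast states of the balanced attractive Yang-Gaudin gas \cite{Yang,Gaudin} with holes in the sea of dimers and computed both masses numerically at zero velocity. Their ratio tends to 1 for weak and for strong attraction, and dips to about $0.78$ at the dimensionless coupling $\gamma\approx-1.3$. Their data also suggest that $m_P$ is monotonic in $\gamma$, whereas $m_I$ has a shallow maximum. Analytic expressions were given for strong attraction.

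Later work has clarified the nature of these states. Syrwid, Delande and Sacha \cite{SDS} found soliton signatures in the exact wave functions of small systems (see \cite{Syrwid} for a review). Ren and Aleiner \cite{RA} proposed a semiclassical configuration that removes the conflict with the earlier mean-field theory \cite{EG}, and the excitation spectra were studied further in \cite{Pan}. For integrable gases, Campbell and Gangardt \cite{CG} related the missing particle number to Bethe-ansatz shift functions. Matveev and Pustilnik \cite{MP} derived the curvature of the spectrum at small momentum, and Petkovi\'c and Ristivojevic \cite{PR} showed that the ground-state rapidity distribution determines the whole spectrum. To our knowledge, none of this work bounds the mass ratio of the dimer hole or treats its oscillations at finite amplitude.

In this work we obtain the ratio at arbitrary velocity $v_s$ in a form whose sign can be controlled. The main results are the inequalities
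\begin{equation}\label{main}
1-\frac1\pi<\frac{m_I}{m_P}<1\quad\text{for all } v_s,\qquad
\frac{\pi}{\pi+1}<\frac{m_I}{m_P}<1\quad\text{for } v_s=0,
\end{equation}
which hold for every $\gamma<0$. The first of them confines the period of oscillation at any amplitude, in any single-well trap, to a narrow range. We also prove the monotonicity of $m_P$ and the existence of the maximum of $m_I$, and we show that the lower bounds fail for gases with many components. All statements about the masses are proved for the Bethe-ansatz integral equations in the thermodynamic limit. The identification of the hole branch with the yrast states is taken from \cite{SB}, and the quasiparticle description of motion in a trap from \cite{Konotop}.

\Sref{model} sets up the integral equations and establishes a positivity property. \Sref{masses} contains the exact mass ratio, the bounds, the weak-coupling expansion and the consequences for trapped gases. Multicomponent fermions are considered in \sref{multi}, and \sref{disc} concludes. Two estimates are deferred to \ref{appA} and \ref{appB}.

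\section{\label{model}Yang-Gaudin model in the thermodynamic limit}
We consider equal numbers of spin-up and spin-down fermions of mass $m$ and total density $n_0$, with Hamiltonian
\begin{equation}
H=-\frac{\hbar^2}{2m}\sum_j\frac{\partial^2}{\partial X_j^2}+\frac{\hbar^2c}{m}\sum_{i<j}\delta(X_i-X_j),\qquad \gamma=\frac{c}{n_0}<0 .
\end{equation}
Units are chosen such that $\hbar=2m=|c|=1$.

\subsection{Ground state and yrast dispersion relation}
The dimer rapidities fill an interval $I=[-b,b]$. (The parameter $\lambda$ of \cite{SB} equals $-1/b$.) Define
\begin{equation}
(\Kop h)(x)=\int_I K(x-y)h(y)\,\rmd y,\qquad K(x)=\frac{1}{\pi(1+x^2)} .
\end{equation}
The Fourier transform $\rme^{-|k|}$ of $K$ is positive, so $1+\Kop$ is invertible on $L^2(I)$. We need the solutions of
\begin{equation}\label{eqs}
\begin{aligned}
Z+\Kop Z&=1, &\qquad \varepsilon+\Kop\varepsilon&=2x^2-2\mu,\\
\sigma+\Kop\sigma&=x, &\qquad f+\Kop f&=K(x-b).
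\end{aligned}
\end{equation}
These equations also define the four functions for $x\notin I$, and the solutions are smooth in $x$ and $b$. The dressed charge $Z$ and the dressed energy $\varepsilon$ are even, and $\sigma$ is odd. The chemical potential $\mu$, which excludes the binding energy, is fixed by $\varepsilon(\pm b)=0$.

The density of rapidities is $Z/\pi$, so that
\begin{equation}\label{beta}
n_0=\frac{2\beta}{\pi},\qquad |\gamma|=\frac{\pi}{2\beta},\qquad \beta\equiv\int_I Z\,\rmd x .
\end{equation}
A hole with rapidity $q\in I$ has energy and momentum
\begin{equation}\label{disp}
E=-\varepsilon(q),\qquad P=2\int_q^b Z\,\rmd x .
\end{equation}
This is the standard dressed-energy form \cite{KBI,GBL} of the dispersion relation used in \cite{SB}.

\subsection{\label{ident}Differential identities}
We write $z=Z(b)$, $\sigma_b=\sigma(b)$ and $f_\pm(x)=f(x)\pm f(-x)$. A prime denotes $\partial/\partial x$, and $\partial_b$ is taken at fixed $x$. The identities of this subsection are of a standard type \cite{KBI,MP,PR}.

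Suppose that $h+\Kop h=S$. Integration by parts gives
\begin{equation*}
(1+\Kop)h'=S'+h(b)K(x-b)-h(-b)K(x+b).
\end{equation*}
Differentiation with respect to the endpoint gives
\begin{equation*}
(1+\Kop)\partial_bh=\partial_bS-h(b)K(x-b)-h(-b)K(x+b).
\end{equation*}
Applied to \eref{eqs}, these relations yield
\begin{equation}\label{derivs}
\begin{aligned}
Z'&=zf_-, &\quad \sigma'&=Z+\sigma_bf_+, &\quad \varepsilon'&=4\sigma,\\
\partial_bZ&=-zf_+, &\quad \partial_b\sigma&=-\sigma_bf_-, &\quad \partial_b\varepsilon&=-2Z\,\rmd\mu/\rmd b .
\end{aligned}
\end{equation}
Since $\Kop$ is symmetric, we also have $h(b)=S(b)-\int_IfS\,\rmd y$. In particular,
\begin{equation}\label{edge}
z=1-\int_0^bf_+\,\rmd y,\qquad \sigma_b=b-\int_0^byf_-\,\rmd y .
\end{equation}

It follows that $\rmd\beta/\rmd b=2z^2$ and $\rmd(\sigma_bz)/\rmd b=z^2$. Both $\beta$ and $\sigma_bz$ vanish at $b=0$, so $\beta=2\sigma_bz$. We shall see below that $Z>0$, which allows us to set $u=\sigma/Z$ and $u_b=u(b)=\beta/2z^2$. Differentiating the condition $\varepsilon(b)=0$, we arrive at
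\begin{equation}\label{thermo}
\frac{\rmd\mu}{\rmd b}=2u_b,\qquad \frac{\rmd\ln n_0}{\rmd b}=\frac1{u_b},\qquad
\left.\frac{\partial E}{\partial\mu}\right|_q=2Z(q).
\end{equation}
The speed of sound, defined by $mv_c^2=n_0\,\rmd\mu/\rmd n_0$, is therefore $v_c=2u_b$. The velocity of the hole is $v_s=\partial E/\partial P=2u(q)$.

\subsection{\label{pos}Positivity}
The Neumann series for \eref{eqs} alternates in sign. A series of positive terms is obtained by passing to the complement $I^c$ of the Fermi interval, a device familiar from the XXZ chain \cite{YY,DGK}. Let $r$ be the function with Fourier transform $1/(1+\rme^{|k|})$. It is the convolution of $2/[\pi(1+4x^2)]$ with $1/(2\cosh\pi x)$. Hence $r$ is even, positive and strictly decreasing in $|x|$, and its integral is $\frac12$.

The convolution operator $1-r*$ is the inverse of $1+K*$ on the whole line. Applying it to the equations for $Z$ and $f$ gives
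\begin{equation}\label{compl}
\begin{aligned}
Z(x)&=\frac12+\int_{I^c}r(x-y)Z(y)\,\rmd y,\\
f(x)&=r(x-b)+\int_{I^c}r(x-y)f(y)\,\rmd y,\\
f_-(x)&=r(x-b)-r(x+b)+\int_b^\infty[r(x-y)-r(x+y)]f_-(y)\,\rmd y .
\end{aligned}
\end{equation}
In each equation the source and the kernel are positive (for $x>0$ in the last one). The integral operators have norm at most $\frac12$ on bounded functions. Iteration, together with $Z=1-\Kop Z$, shows that
\begin{equation}\label{positivity}
\tfrac12<Z<1,\qquad f>0,\qquad f_-(x)>0\quad\text{for }x>0 .
\end{equation}

By \eref{derivs}, $Z$ increases with $|x|$ and decreases with $b$. At fixed $x$ it tends to 1 as $b\to0$ and, by \eref{compl}, to $\frac12$ as $b\to\infty$. The coupling $|\gamma|$ decreases strictly from $\infty$ to $0$ as $b$ grows. Finally, $\Kop f_-\ge0$ for $x>0$, so that
\begin{equation}\label{fminus}
f_-(x)\le K(b-x)-K(b+x)\qquad\text{for }x>0 .
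\end{equation}

\section{\label{masses}Masses of the yrast excitations}
It is convenient to introduce
\begin{equation}
g(x)=\frac{zf(x)}{Z(x)}>0,\qquad \Phi(x)=g(x)\,[u_b-u(x)],\qquad \xi=\frac{v_s}{v_c}=\frac{u(q)}{u_b}.
\end{equation}
From \eref{derivs} one finds
\begin{equation}\label{uderivs}
u'=1+\Phi(x)+\Phi(-x),\qquad \partial_bu=\Phi(-x)-\Phi(x).
\end{equation}
At any point where $u=u_b$, the first relation gives $u'=1+2u_bg(-x)>0$. There can thus be only one such point, $x=b$. Consequently $\Phi(x)>0$ for $x<b$, and
\begin{equation}\label{ubounds}
u'>1\ \text{ on } I,\qquad u_b>b,\qquad |\xi|\le1 .
\end{equation}
Since $P$ decreases with $q$, the dispersion relation is strictly concave for $0\le P\le\pi n_0$ at every coupling.

\subsection{Missing particle number}
The number of particles associated with the density dip is \cite{Schecter,SB}
\begin{equation}\label{Nddef}
N_d=-\frac{1}{1-\xi^2}\left(\left.\frac{\partial E}{\partial\mu}\right|_P+\frac{v_sP}{mv_c^2}\right).
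\end{equation}
Put $a=\int_q^bf(y)\,\rmd y$ and $\bar a=\int_q^bf(-y)\,\rmd y$. Integrating $Z'$, $\partial_bZ$ and $(\sigma_bZ-z\sigma)'$ from $q$ to $b$ gives
\begin{equation}\label{aa}
\begin{aligned}
Z(q)&=z(1-a+\bar a),\qquad \partial_bP|_q=2z(1-a-\bar a),\\
P&=2u_b\left[(1-\xi)Z(q)-2z\bar a\right].
\end{aligned}
\end{equation}
The two terms in the bracket of \eref{Nddef} are then $2Z(q)-2\xi z(1-a-\bar a)$ and $2\xi(1-\xi)Z(q)-4\xi z\bar a$. Their sum is $2Z(q)(1-\xi^2)$, so that
\begin{equation}\label{Nd}
N_d=-2Z(q).
\end{equation}
This is the dressed-charge form of the result of \cite{CG}. Combined with \eref{positivity}, it proves that $-2<N_d<-1$ for all couplings and momenta.

\subsection{\label{exact}Exact mass ratio}
The masses are defined by $m_I=(\partial P/\partial v_s)_\mu$ and $m_P=-m(\partial E/\partial\mu)_{v_s}$ \cite{Scott,SB}. At fixed velocity the rapidity changes according to $\rmd q/\rmd\mu=-\partial_\mu u/u'$, where $\partial_\mu=(2u_b)^{-1}\partial_b$. Using \eref{disp}, \eref{derivs} and \eref{thermo} we obtain
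\begin{equation}\label{mImP}
m_I=-\frac{2mZ}{u'},\qquad m_P=-\frac{2mZ}{u'}\left(u'+2u\,\partial_\mu u\right),
\end{equation}
with all functions evaluated at $q$. Inserting \eref{uderivs} gives
\begin{align}
\frac{m_P}{m_I}&=1+(1-\xi)\Phi(q)+(1+\xi)\Phi(-q)\label{ratio1}\\
&=1+u_b\left[g(q)(1-\xi)^2+g(-q)(1+\xi)^2\right].\label{ratio2}
\end{align}
The bracket in \eref{ratio2} is strictly positive. Both masses are therefore negative, and $m_I/m_P<1$ at every coupling and velocity.

\subsection{Lower bound at arbitrary velocity}
The key estimate is that $g$ is smaller than the bare kernel. Let $q\in I$ and $t=b-q$. For $q<y<b$ we have $K(q-y)>K(t)$, and so
\begin{equation*}
f(q)=K(t)-\int_IK(q-y)f(y)\,\rmd y<K(t)(1-a).
\end{equation*}
On the other hand, $Z(q)\ge z(1-a)$ by \eref{aa}. Hence
\begin{equation}\label{gK}
g(q)<K(b-q).
\end{equation}

Let $M>0$ be the maximum of $\Phi$ on $I$. Then $u'\le1+2M$ by \eref{uderivs}, which implies $u_b-u(q)\le(1+2M)t$. At the point where the maximum is attained,
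\begin{equation*}
M<(1+2M)\,tK(t)\le\frac{1+2M}{2\pi}.
\end{equation*}
Thus $1+2M<(1-1/\pi)^{-1}$. The weights $1\pm\xi$ in \eref{ratio1} are non-negative and add up to 2, so
\begin{equation}\label{allv}
1<\frac{m_P}{m_I}\le1+2M<\frac{1}{1-1/\pi}.
\end{equation}
This is the first statement in \eref{main}.

\subsection{\label{rest}Holes at rest}
At $q=0$ we have $m_P=-m\nu$, where $\nu\equiv|N_d|=2Z(0)$. By \sref{pos}, the physical mass decreases strictly from $-m$ to $-2m$ as the attraction grows.

Equation \eref{ratio1} reduces to $m_P/m_I=1+2\sigma_bf(0)/Z(0)$. Using $\partial_bZ(0)=-2zf(0)$ and \eref{thermo}, we can write this as
\begin{equation}\label{logder}
\frac{m_P}{m_I}=1+\frac{\rmd\ln\nu}{\rmd\ln|\gamma|},\qquad\text{or}\qquad
\frac1{m_I}=\left(1-\gamma\frac{\rmd}{\rmd\gamma}\right)\frac1{m_P}.
\end{equation}
This identity could also be extracted from the relation between $\varepsilon$ and the rapidity distribution in \cite{PR}. As a check, it maps the strong-coupling expression $m_P=-2m(1+1/2\gamma)$ of \cite{SB} onto their $m_I=-2m(1+1/2\gamma)^2$. Integration over all couplings gives the sum rule
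\begin{equation}\label{sumrule}
\int_0^\infty\left(\frac{m_P}{m_I}-1\right)\frac{\rmd|\gamma|}{|\gamma|}=\ln2 .
\end{equation}
The dip in the mass ratio is thus a necessary consequence of the change from one missing fermion to two.

To sharpen the lower bound, define
\begin{equation}\label{J}
J_1=\int_0^bf_+(y)\,\frac{b^2-y^2}{1+y^2}\,\rmd y,\qquad
J_2=\int_0^bf_-(y)\left(1-\frac yb\right)\rmd y .
\end{equation}
The equation for $f$ at $x=0$ and the first relation in \eref{edge} give $f(0)=K(b)(z-J_1)$. Integration of $Z'=zf_-$ and the second relation in \eref{edge} give $Z(0)=z(\sigma_b/b-J_2)$. Therefore
\begin{equation}
bK(b)Z(0)-\sigma_bf(0)=zK(b)\,(u_bJ_1-bJ_2).
\end{equation}
We know that $u_b>b$ and $J_1>0$, and \ref{appA} shows that $J_1\ge J_2$. The right-hand side is therefore positive, and
\begin{equation}\label{restbound}
1<\frac{m_P}{m_I}<1+\frac{2b}{\pi(1+b^2)}\le1+\frac1\pi .
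\end{equation}
This proves the second statement in \eref{main}. It also shows that the ratio tends to 1 in both limits. The constant $\pi/(\pi+1)\approx0.759$ is to be compared with the numerical minimum of about $0.78$ \cite{SB}.

\subsection{\label{weak}Weak interactions}
The kernel becomes singular on the scale of the Fermi interval when $\gamma\to0$, and the expansion requires some care. With $\tau=2|\gamma|/\pi^2=1/\pi\beta$, we show in \ref{appB} that
\begin{equation}\label{nuexp}
\nu=1+\tau+\tau^2+\left(1+\frac{\pi^2}{12}\right)\tau^3+O(\tau^{7/2}),
\end{equation}
and that the remainder keeps its order when $\tau\,\rmd/\rmd\tau$ is applied. Hence $1/\nu=1-\tau-\pi^2\tau^3/12+O(\tau^{7/2})$, and \eref{logder} gives
\begin{align}
\frac{m_I}{m_P}&=1-\frac{2|\gamma|}{\pi^2}-\frac{2|\gamma|^3}{\pi^4}+O(|\gamma|^{7/2}),\\
\frac{m_I}{m}&=-1+\frac{4|\gamma|^3}{3\pi^4}+O(|\gamma|^{7/2}).\label{mIexp}
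\end{align}

The inertial mass has no correction at first or second order, and the third-order correction is positive. It rises above $-m$ for weak attraction and tends to $-2m$ for strong attraction, so it must have a maximum at finite coupling. This establishes the feature seen numerically in \cite{SB}, where the maximum is $-0.990m$. The cancellation of the two lowest orders explains why it is so shallow.

\subsection{\label{trap}Oscillations of finite amplitude}
Consider a smooth, slowly varying potential $V(X)$ with a single minimum and with $\rmd V/\rmd X\neq0$ elsewhere. In Landau's quasiparticle dynamics \cite{Konotop}, the hole sees the local chemical potential $\mu(X)=\mu_0-V(X)$ and moves with $\dot X=v_s$ at constant energy $E>0$.

The energy \eref{disp} increases with $\mu$, decreases with $|q|$ and vanishes at $|q|=b$. The hole is therefore confined to the region $\mu(X)\ge\mu_*$, where $\mu_*$ is the chemical potential at which its rest energy equals $E$. Its turning points $X_\pm$ satisfy $V(X_\pm)=\mu_0-\mu_*$.

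Along the orbit $\rmd q/\rmd\mu=1/2u$, by \eref{derivs} and \eref{thermo}. Comparison with \eref{mImP} shows that $\rmd(mv_s^2/2)/\rmd\mu=m_P/m_I$, that is,
\begin{equation}
\frac m2\dot X^2=\int_{\mu_*}^{\mu(X)}\frac{m_P}{m_I}\,\rmd\mu .
\end{equation}
The ratio in the integrand is taken at the local coupling and velocity. A classical atom with the same turning points obeys this equation with the integrand replaced by 1. Using \eref{allv} in $T=2\int\rmd X/|\dot X|$, we find for the two periods
\begin{equation}\label{period}
\sqrt{1-1/\pi}\;T_\mathrm{atom}<T<T_\mathrm{atom}.
\end{equation}

In a harmonic trap this means $\omega_\mathrm{trap}<\Omega<1.212\,\omega_\mathrm{trap}$ for all amplitudes and couplings. For small oscillations, \eref{freq} and \eref{restbound} lower the upper limit to $1.149\,\omega_\mathrm{trap}$.

\section{\label{multi}Multicomponent gas}
In the balanced attractive gas with $\kappa$ components, the ground state consists of bound clusters of $\kappa$ fermions \cite{Takahashi,MR}. The kernel becomes
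\begin{equation}
K(x)=\frac1\pi\sum_{p=1}^{\kappa-1}\frac{p}{p^2+x^2}.
\end{equation}
The source term for $\varepsilon$ is now $\kappa(x^2-\mu)$, while $P=\kappa\int_q^bZ\,\rmd x$ and $n_0=\kappa^2\beta/2\pi$.

The function $r$ has Fourier transform $\rme^{-|k|/2}\sinh[(\kappa-1)k/2]/\sinh(\kappa k/2)$. It is the convolution of $2/[\pi(1+4x^2)]$ with
\begin{equation*}
\frac{\sin(\pi/\kappa)}{\kappa\,[\cosh(2\pi x/\kappa)-\cos(\pi/\kappa)]} .
\end{equation*}
It is again even, positive and decreasing in $|x|$, and its integral is $1-1/\kappa$. The arguments of sections \ref{ident} to \ref{exact} thus apply with $1/\kappa<Z<1$ and $N_d=-\kappa Z(q)$. Equations \eref{ratio2} and \eref{logder} are unchanged. Hence $m_I/m_P<1$ for every $\kappa$, coupling and velocity, and the sum rule \eref{sumrule} holds with $\ln\kappa$ on the right-hand side.

There is, however, no positive lower bound that is independent of $\kappa$. To see this, note that $\pi K(0)=\ln\kappa+O(1)$ and
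\begin{equation*}
\pi[K(0)-K(x)]\le\sum_{p\ge1}\frac{x^2}{p(p^2+x^2)} .
\end{equation*}
The sum is at most $\zeta(3)x^2$, and equals $\ln x+O(1)$ for $x\ge1$. On $I$ we have $K(2b)\beta\le\Kop Z\le K(0)\beta$. Averaging $Z+\Kop Z=1$ over $I$ then gives
\begin{equation}\label{cap}
K(2b)\le\frac1\beta\le K(0)+\frac1{2b}.
\end{equation}

We compare $b_1=\frac12$ with $b_2=\ln\kappa$ for large $\kappa$. At $b_1$, inequality \eref{fminus} gives $\int_0^bf_-\,\rmd y\le\zeta(3)/2\pi<\frac12$, so that $Z(0)\ge z/2\ge\beta/2$. At $b_2$, the monotonicity of $Z$ gives $Z(0)\le\beta/2b_2$. Thus $\ln[\beta/Z(0)]$ increases by at least $\ln b_2$ between the two points. By \eref{cap}, $\ln\beta$ increases by at most
\begin{equation*}
\ln\frac{K(0)+1}{K(2b_2)}\le[1+o(1)]\,\frac{\ln b_2}{\ln\kappa}.
\end{equation*}
According to \eref{logder}, $m_P/m_I=\rmd\ln[\beta/Z(0)]/\rmd\ln\beta$ at rest. The mean value theorem now gives
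\begin{equation}\label{largekappa}
\min_{\gamma<0}\frac{m_I}{m_P}\le\frac{1+o(1)}{\ln\kappa}\qquad(\kappa\to\infty).
\end{equation}
With sufficiently many components, the hole can oscillate arbitrarily fast compared with the trap.

\section{\label{disc}Discussion and conclusions}
We have expressed the mass ratio of the dimer hole through a single positive function, the solution $f$ of \eref{eqs}. This replaces the numerical observation of a ratio below unity \cite{SB} by a proof, which covers moving holes and any number of components. For spin $\frac12$ it gives two-sided bounds in closed form, and the bound at rest is close to the numerical minimum. Through the mapping of \cite{Chen}, the spin-$\frac12$ results also describe holes in the super Tonks-Girardeau gas.

Two of the results bear directly on experiments. Inequality \eref{period} requires neither small amplitudes nor a harmonic trap, so it can be tested without preparing a hole nearly at rest. Identity \eref{logder} connects two independent observables, the oscillation frequency and the dependence of the missing particle number on density.

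Several questions remain. We have not shown that the mass ratio has only one minimum as a function of $\gamma$, or that the constant $\pi/(\pi+1)$ applies at all velocities. Nor have we shown that the rate in \eref{largekappa} is sharp.

\appendix
\section{\label{appA}Proof that $J_1\ge J_2$}
For $b\ge1$ and $0\le y\le b$ we have $b(b+y)\ge1+y^2$, and hence $(b^2-y^2)/(1+y^2)\ge1-y/b$. Since $f_+>f_->0$, the claim follows from \eref{J}.

Now let $b<1$. By \eref{fminus},
\begin{equation*}
f_-(y)\le\frac{4by}{\pi[(1+b^2)^2+2y^2(1-b^2)+y^4]}\le\frac{4by}{\pi(1+b^2)^2},
\end{equation*}
so that
\begin{equation}\label{J2}
J_2\le\frac{2b^3}{3\pi(1+b^2)^2}.
\end{equation}

To estimate $J_1$ we use $f_+=K(b-y)+K(b+y)-\Kop f_+$. By convexity of $1/(1+w)$ in $w$, the first two terms add up to at least $2/[\pi(1+b^2+y^2)]$. By \eref{edge}, $\Kop f_+\le2(1-z)/\pi$. Moreover, $Z\le z$ on $I$ gives $1-z=(\Kop Z)(b)\le z\arctan(2)/\pi$, which implies $1-z<0.27$. Thus
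\begin{equation*}
J_1\ge\frac2\pi\int_0^b(b^2-y^2)\,\psi(y^2)\,\rmd y,\qquad
\psi(w)=\frac1{1+w}\left(\frac1{1+b^2+w}-0.27\right).
\end{equation*}
On $[0,b^2]$ the function $\psi$ is a product of two positive, decreasing, convex functions, so it is convex. The weight $b^2-y^2$ has integral $2b^3/3$, and the mean of $y^2$ with this weight is $b^2/5$. Jensen's inequality gives $J_1\ge4b^3\psi(b^2/5)/3\pi$.

In view of \eref{J2}, it remains to verify that
\begin{equation*}
\frac{2}{1+1.2b^2}-0.54\ge\frac{1+0.2b^2}{(1+b^2)^2}.
\end{equation*}
The right-hand side is at most $1/(1+1.8b^2)$. The difference $2/(1+1.2b^2)-1/(1+1.8b^2)$ decreases with $b$ and equals $85/154>0.54$ at $b=1$. This completes the proof.

\section{\label{appB}Weak-coupling expansion: derivation}
We write $O^+(b^{-j})$ for a term bounded by $b^{-j}$ times a power of $\ln b$ as $b\to\infty$. Integrals over unbounded sets are symmetric limits.

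The one external input is the ground-state energy. Tracy and Widom \cite{TW} confirmed the expansion of Iida and Wadati \cite{IW} in the form
\begin{equation*}
\frac{\pi^2}{4\beta^3}\int_Ix^2Z\,\rmd x=\frac{\pi^2}{12}-\frac{|\gamma|}{2}+\frac{\gamma^2}{6}+O^+(b^{-3}).
\end{equation*}
(Their error analysis is analytic, and they evaluated the coefficients by computer algebra.) By \eref{beta}, this is equivalent to
\begin{equation}\label{M2}
M_2\equiv\int_Ix^2Z\,\rmd x=\frac{\beta^3}{3}-\frac{\beta^2}{\pi}+\frac\beta6+O^+(1).
\end{equation}

\subsection*{Reduction to a single moment}
Let $Y=(1+K*)(Z\mathbf 1_I)$. This function equals 1 on $I$ and $\Kop Z$ on $I^c$, and its integral is $2\beta$. Hence $\beta-b=\int_b^\infty\Kop Z\,\rmd y$. For $y>b$ we have
\begin{equation*}
\tfrac12\,\Kop1\le\Kop Z\le\min\left\{1,\frac{2b}{\pi(y^2-b^2)}\right\},
\end{equation*}
so $\beta-b$ is bounded away from zero and is $O(\ln b)$.

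The function $\chi=Y-\mathbf 1_{[-\beta,\beta]}$ vanishes on $I$ and satisfies $|\chi|\le1$, $\int\chi\,\rmd y=0$ and $\int|\chi|\,\rmd y=O(\ln b)$. From $Z\mathbf 1_I=Y-r*Y$ we obtain, for $x\in I$,
\begin{equation}\label{Zchi}
Z(x)=\frac12+\int_{|y|>\beta}r(x-y)\,\rmd y-(r*\chi)(x).
\end{equation}
Integration by parts in the Fourier integral for $r$ gives
\begin{equation*}
r(y)=\frac1{4\pi y^2}+\frac1{8\pi y^4}+O(y^{-6}).
\end{equation*}
Setting $x=0$ in \eref{Zchi}, we therefore have
\begin{equation}\label{nuQ}
\nu=1+\frac1{\pi\beta}+\frac1{6\pi\beta^3}-\frac{Q}{2\pi}+O^+(b^{-4}),\qquad Q=\int\frac{\chi(y)}{y^2}\,\rmd y .
\end{equation}

\subsection*{Evaluation of $Q$}
The identity $\int[y^2K(y-x)-1/\pi]\,\rmd y=x^2-1$ and \eref{M2} give
\begin{equation}\label{second}
\int\left(y^2\chi-\frac\beta\pi\right)\rmd y=2M_2-\beta-\frac{2\beta^3}{3}
=-\frac{2\beta^2}{\pi}-\frac{2\beta}{3}+O^+(1).
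\end{equation}
We now use the two known moments of $\chi$ to suppress the contribution of the edges. Write
\begin{equation*}
\frac1{y^2}=W(y)+\frac2{\beta^2}-\frac{y^2}{\beta^4},\qquad W(y)=\frac{(y^2-\beta^2)^2}{\beta^4y^2}.
\end{equation*}
The region $b<|y|<\beta$ contributes $O^+(b^{-4})$ to the integral of $\chi W$, and $\chi=\Kop Z$ for $|y|>\beta$. With \eref{second} we find
\begin{equation}\label{Q1}
Q=\frac{2}{3\beta^3}+\int_I\rmd x\,Z(x)\int_{|y|>\beta}\rmd y\left[K(y-x)W(y)-\frac1{\pi\beta^4}\right]+O^+(b^{-4}).
\end{equation}

In the double integral $W(y)\le4(y-x)^2/\beta^4$. Replacing $K(y-x)$ by $1/[\pi(y-x)^2]$ thus changes the integrand by at most $4K(y-x)/\beta^4$, and the result by $O^+(b^{-4})$. The inner integral becomes $h(s)/\pi\beta^3$ with $s=x/\beta$ and
\begin{equation*}
h(s)=\int_{|t|>1}\left[\frac{(t^2-1)^2}{t^2(t-s)^2}-1\right]\rmd t
=\frac{\rmd}{\rmd s}\left[\frac{(1-s^2)^2}{s^2}\Lambda(s)-\frac2s\right],
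\end{equation*}
where $\Lambda(s)=\ln[(1+s)/(1-s)]$. Equivalently,
\begin{equation*}
h(s)=2+(1-s^2)\ell(s),\qquad \ell(s)=\frac4{s^2}-\frac{2(1+s^2)}{s^3}\Lambda(s).
\end{equation*}
The function $\ell$ is regular at $s=0$ and has logarithmic singularities at $s=\pm1$. The antiderivative of $h$ and the power series of $\Lambda$ give, respectively,
\begin{equation}\label{ints}
\begin{aligned}
\int_{-1}^1(1-s^2)\ell\,\rmd s&=-8,\\
\int_{-1}^1\ell\,\rmd s&=-\sum_{j\ge0}\frac{8}{(2j+1)^2}-\sum_{j\ge1}\frac{8}{4j^2-1}=-\pi^2-4 .
\end{aligned}
\end{equation}

The constant term of $h$ contributes exactly $2\beta$ to $\int_IZh\,\rmd x$. In the other term we insert \eref{Zchi} in the form
\begin{equation*}
Z(x)=\frac12+\frac1{2\pi\beta(1-s^2)}+O\big((\beta-|x|)^{-3}\big)-(r*\chi)(x).
\end{equation*}
On $I$ the weight satisfies $|(1-s^2)\ell|\le C(\beta-|x|)\ln b/\beta$. The third term therefore contributes $O^+(b^{-1})$. So does the fourth, because
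\begin{equation*}
|(r*\chi)(x)|\le r(b-|x|)\int|\chi|\,\rmd y,\qquad
\int_Ir(b-|x|)\,(\beta-|x|)\,\rmd x=O(\ln b).
\end{equation*}
For the first two terms, extending the integration from $I$ to $(-\beta,\beta)$ also costs $O^+(b^{-1})$. Using \eref{ints} we obtain
\begin{equation*}
\int_IZh\,\rmd x=2\beta-4\beta-\frac{\pi^2+4}{2\pi}+O^+(b^{-1}),
\end{equation*}
and hence
\begin{equation*}
Q=-\frac{2}{\pi\beta^2}-\frac{2}{\pi^2\beta^3}+\frac1{6\beta^3}+O^+(b^{-4}).
\end{equation*}
Substitution in \eref{nuQ} gives \eref{nuexp}, with a remainder $O^+(b^{-4})$.

\subsection*{Differentiation of the remainder}
After rescaling $I$ to $[-1,1]$, the operator $\Kop$ has kernel $bK(b(s-s'))$ and Fourier symbol $\rme^{-|k|/b}$. For complex $b$ with $|\arg b|\le\pi/4$, the real part of $1+\rme^{-|k|/b}$ is at least $1-\rme^{-\pi/2}$. The inverse of $1+\Kop$ on $L^2(-1,1)$ is thus holomorphic and uniformly bounded in this sector. Consequently $\beta$ and $\nu$ are holomorphic and $O(|b|)$ for $|b|\ge1$.

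The function
\begin{equation*}
R(b)=\beta^3\nu-\beta^3-\frac{\beta^2}{\pi}-\frac{\beta}{\pi^2}-\frac{1+\pi^2/12}{\pi^3}
\end{equation*}
is then $O(|b|^4)$ in the sector and $O^+(b^{-1})$ on the real axis. Apply the two-constants theorem \cite{Ransford} to the upper and lower halves of the disc of radius $b/2$ centred at a real point $b$. The harmonic measure of the diameter tends to 1 near the centre. Hence $R=O(b^{-1/2})$ on a concentric disc of radius $\delta b$, for some fixed $\delta>0$. Cauchy's estimate gives $b\,\rmd R/\rmd b=O(b^{-1/2})$.

Finally, $\tau\,\rmd/\rmd\tau=-u_b\,\rmd/\rmd b$ and $u_b=\beta/2z^2\le4b$. The remainder $R/\beta^3$ in \eref{nuexp} is therefore still $O(\tau^{7/2})$ after differentiation, as claimed.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Konotop} Konotop V V and Pitaevskii L 2004 {\em Phys. Rev. Lett.} {\bf 93} 240403
\bibitem{Scott} Scott R G, Dalfovo F, Pitaevskii L P and Stringari S 2011 {\em Phys. Rev. Lett.} {\bf 106} 185301
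\bibitem{Busch} Busch T and Anglin J R 2000 {\em Phys. Rev. Lett.} {\bf 84} 2298
\bibitem{AP} Astrakharchik G E and Pitaevskii L P 2013 {\em EPL} {\bf 102} 30004
\bibitem{SB} Shamailov S S and Brand J 2016 {\em New J. Phys.} {\bf 18} 075004 (arXiv:1603.04864)
\bibitem{Yang} Yang C N 1967 {\em Phys. Rev. Lett.} {\bf 19} 1312
\bibitem{Gaudin} Gaudin M 1967 {\em Phys. Lett. A} {\bf 24} 55
\bibitem{SDS} Syrwid A, Delande D and Sacha K 2018 Emergence of dark soliton signatures in a one-dimensional unpolarized attractive Fermi gas on a ring (arXiv:1805.12103)
\bibitem{Syrwid} Syrwid A 2020 Quantum dark solitons in ultracold one-dimensional Bose and Fermi gases (arXiv:2009.12554)
\bibitem{RA} Ren T and Aleiner I 2018 Solitons in one dimensional systems at BCS-BEC crossover (arXiv:1811.08995)
\bibitem{EG} Efimkin D K and Galitski V 2015 {\em Phys. Rev. A} {\bf 91} 023616
\bibitem{Pan} Pan J-F, Luo J-J and Guan X-W 2022 Excitation spectra of one-dimensional spin-1/2 Fermi gas with an attraction (arXiv:2208.00212)
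\bibitem{CG} Campbell A S and Gangardt D M 2017 Mobile impurities in integrable models (arXiv:1701.00810)
\bibitem{MP} Matveev K A and Pustilnik M 2016 {\em Phys. Rev. B} {\bf 94} 115436
\bibitem{PR} Petkovi\'c A and Ristivojevic Z 2018 {\em Phys. Rev. Lett.} {\bf 120} 165302 (arXiv:1710.06348)
\bibitem{KBI} Korepin V E, Bogoliubov N M and Izergin A G 1993 {\em Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press)
\bibitem{GBL} Guan X-W, Batchelor M T and Lee C 2013 {\em Rev. Mod. Phys.} {\bf 85} 1633
\bibitem{YY} Yang C N and Yang C P 1966 {\em Phys. Rev.} {\bf 150} 327
\bibitem{DGK} Dugave M, G\"ohmann F and Kozlowski K K 2014 {\em SIGMA} {\bf 10} 043
\bibitem{Schecter} Schecter M, Gangardt D M and Kamenev A 2012 {\em Ann. Phys.} {\bf 327} 639
\bibitem{Takahashi} Takahashi M 1970 {\em Prog. Theor. Phys.} {\bf 44} 899
\bibitem{MR} Mari\~no M and Reis T 2020 Three roads to the energy gap (arXiv:2010.16174)
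\bibitem{Chen} Chen S, Guan X-W, Yin X, Guan L and Batchelor M T 2010 {\em Phys. Rev. A} {\bf 81} 031608
\bibitem{TW} Tracy C A and Widom H 2016 On the ground state energy of the delta-function Fermi gas II: further asymptotics (arXiv:1609.07793)
\bibitem{IW} Iida T and Wadati M 2005 {\em J. Phys. Soc. Japan} {\bf 74} 1724
\bibitem{Ransford} Ransford T 1995 {\em Potential Theory in the Complex Plane} (Cambridge University Press) section 4.3
\end{thebibliography}
\end{document}
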